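\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Cart}{\mathcal{C}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Fbar}{\overline{\mathbb{F}}_p}
\newcommand{\Omg}{\Omega^1}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\Img}{Im}

\begin{document}

\title[A short proof of the Cartier rank formulas]{A short proof of the Cartier rank formulas\\ for van der Geer--van der Vlugt curves}
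\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider the curve $y^p-y=xR(x)$ in odd characteristic $p$, with $R$ additive of
degree $p^h$. Almeida Filho, Tafazolian and Vieira computed the ranks of all powers of
its Cartier operator $\Cart$, and deduced an obstruction to maximality over finite
fields. We give a short proof of their theorems that uses no matrices. We apply
$\Cart$ to powers of functions that have degree at most two in $x$ over the field of
$p$-th powers. The binomial theorem then gives the images of the first $h-1$ iterates,
and completing the square gives the image of $\Cart^h$, with an explicit basis.
\end{abstract}

\maketitle

\section{Introduction}\label{sec-intro}

Fix an algebraically closed field $k$ of odd characteristic $p$. The Cartier operator
$\Cart$ of a smooth projective curve $C$ over $k$ acts $p^{-1}$-linearly on
$H^0(C,\Omg)$. The dimension of its kernel is the $a$-number $a(\Jac(C))$, and the
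ranks of its powers give finer information about the group scheme $\Jac(C)[p]$. This
note concerns these ranks for the smooth projective models of
\begin{equation}\label{eq-family}
  C_R:\qquad y^p-y=xR(x),\qquad R(x)=a_0x+a_1x^p+\dots+a_hx^{p^h},\qquad a_h\ne0 .
\end{equation}
Except in Remark~\ref{rem-h0}, we assume $h\ge1$.

The family goes back to work of van der Geer and van der Vlugt in characteristic $2$
\cite{vdGvdV}; for its automorphisms and zeta functions in odd characteristic, see
\cite{BHMSSV}. Among related results on the Cartier operator, Pries and Weir
\cite{PW} found the ranks of its powers on Hermitian curves, and Farnell and Pries
\cite{FP} exhibited Artin--Schreier families with constant $a$-number. For an
arbitrary Artin--Schreier cover one has the bounds of Booher and Cais \cite{BC} for
the kernel of $\Cart$, and those of Groen \cite{Groen} for the kernels of its powers.
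The exact ranks for \eqref{eq-family} were obtained recently by Almeida Filho,
Tafazolian and Vieira \cite{ATV}.

\subsection*{Main results}
We reprove the three main theorems of \cite{ATV}, keeping their lettering. Images and
ranks of $\Cart^r$ refer to its action on $H^0(C_R,\Omg)$. For $0\le r\le h-1$ and
$m=h-1-r$, let $\cU_h^{(r)}$ be the $k$-span of the differentials
\begin{equation}\label{eq-U}
  x^{\,i+p^mt_0+p^{m+1}t_1+\dots+p^{h-1}t_r}\,y^s\,dx,
  \qquad i<p^m,\quad t_0+\dots+t_r+s\le p-2,
\end{equation}
where $i$, $t_j$ and $s$ are nonnegative integers. This list does not involve the
coefficients of $R$.

\begin{mainthm}\label{thm-A}
For $0\le r\le h-1$ one has
\[
  \Img(\Cart^r)=\cU_h^{(r)},\qquad \rank(\Cart^r)=p^{\,h-r-1}\binom{p+r}{r+2}.
\]
Thus, when $h\ge2$, the rank of $\Cart$ is $p^{h-1}(p^2-1)/6$ and the $a$-number is
$p^{h-1}(p-1)(2p-1)/6$.
\end{mainthm}

To describe the next iterate, set
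\[
  M=\frac{p-1}{2},\qquad \alpha=a_0^{1/p},\qquad
  S=\sum_{j=1}^{h}a_j^{1/p}x^{p^{j-1}},\qquad\text{so that}\quad R(x)=\alpha^px+S^p .
\]

\begin{mainthm}\label{thm-B}
If $a_0=0$, then $\Cart$ is nilpotent of index exactly $h$. If $a_0\ne0$, then it is
nilpotent of index exactly $h+1$, and
\[
  \rank(\Cart^h)=\binom{M+h}{h+1}.
\]
In the second case, with $z=y+S^2/(4\alpha)$, a basis of $\Img(\Cart^h)$ is
\begin{equation}\label{eq-last-basis}
  x^{\,t_0+pt_1+\dots+p^{h-1}t_{h-1}}\,z^s\,dx,\qquad
  t_j,s\ge0,\quad t_0+\dots+t_{h-1}+s\le M-1 .
\end{equation}
When $h=1$, the $a$-number is therefore $p(p-1)/2$ in the first case and
$(p-1)(3p-1)/8$ in the second.
\end{mainthm}

A curve of genus $g$ over $\F_{p^{2n}}$ is called \emph{maximal} if it has
$p^{2n}+1+2gp^n$ rational points, and \emph{minimal} if it has $p^{2n}+1-2gp^n$.

\begin{mainthm}\label{thm-C}
Suppose that a maximal or minimal curve over $\F_{p^{2n}}$ becomes isomorphic to
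$C_R$ over $\Fbar$. Then $n\ge h$, and $n\ge h+1$ when $a_0\ne0$.
\end{mainthm}

Only the basis \eqref{eq-last-basis} is an addition to the statements in \cite{ATV}.

\subsection*{Relation to the original proof}
The only earlier proof that we know, that of \cite{ATV}, expands $\Cart(x^iy^j\,dx)$
as a sum over multi-indices. For Theorem~\ref{thm-A} it follows the base-$p$ carries in
this sum through each iterate and constructs an invertible minor at each step. For
Theorem~\ref{thm-B} it splits the matrix by a grading, puts each piece in block
triangular form, and reduces the diagonal blocks to binomial Vandermonde matrices.

We use a different spanning set. Let $L$ be the span of $1,x,x^p,\dots,x^{p^{h-1}},y$.
For $n<p$, the space $L^n$ spanned by products of $n$ elements of $L$ is already
spanned by the $n$-th powers of functions of the form
\[
  \ell=u^p-v^px-\alpha^px^2,\qquad u,v\in L .
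\]
So, whatever $h$ is, we only have to expand a power of one quadratic.
Theorem~\ref{thm-A} reduces to a single identity in which $r$ does not appear
(Proposition~\ref{prop-key}), and Theorem~\ref{thm-B} follows by completing the
square in $\ell$.

The spaces $\cU_h^{(r)}$ and the count of their dimensions are due to
\cite[Lemma~7.1]{ATV}. The multipliers $x^{p-1-t}$ in Proposition~\ref{prop-key}, and
the idea of looking at leading terms, are adapted from \cite[Section~6.2]{ATV}. The
substitution $y=y^p-xR(x)$ and the polarization in Lemma~\ref{lem-polar} are standard,
as is reading off $\Cart$ from the coefficients of a power of a polynomial (compare
\cite{SV}). No result of \cite{ATV} is assumed.

\subsection*{Organization}
After the preliminaries of Section~\ref{sec-prelim}, Section~\ref{sec-basis}
describes the regular differentials in terms of $L$. Sections~\ref{sec-higher},
\ref{sec-last} and~\ref{sec-finite} contain the proofs of the three theorems.

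\section{Preliminaries}\label{sec-prelim}

Write $F=k(x,y)$ for the function field of $C_R$ and $K$ for its subfield of $p$-th
powers.

\subsection{The curve}\label{ss-curve}
We need the following standard facts \cite[Propositions~3.7.8 and~6.4.1]{Sti}. The
extension $F/k(x)$ has degree $p$, and $C_R$ has genus $g=p^h(p-1)/2$. The functions
$x$ and $y$ are regular away from one point $Q$, where they have poles of orders $p$
and $p^h+1$. The divisor of $dx$ is $(2g-2)Q$.

\subsection{The Cartier operator}
If $\xi\in F$ and $d\xi\ne0$, then $1,\xi,\dots,\xi^{p-1}$ is a basis of $F$ over $K$,
and
\begin{equation}\label{eq-cartier}
  \Cart\big((\phi_0^p+\phi_1^p\xi+\dots+\phi_{p-1}^p\xi^{p-1})\,d\xi\big)
  =\phi_{p-1}\,d\xi\qquad(\phi_j\in F).
\end{equation}
Every such $\xi$ gives the same operator \cite{Cartier,Serre}. It is additive and
satisfies $\Cart(\phi^p\omega)=\phi\,\Cart(\omega)$. As $k$ is perfect, it carries the
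$k$-span of a set of differentials onto the $k$-span of their images.

\subsection{Polarization}
For $k$-subspaces $V,W\subseteq F$, let $VW$ be the span of the products of an element
of $V$ with an element of $W$. Powers $V^n$ are taken in this sense, with $V^0=k$ and
$V^n=0$ for $n<0$. If $1\in V$, then $V^{n-1}\subseteq V^n$.

\begin{lemma}\label{lem-polar}
Let $V\subseteq F$ be a finite-dimensional $k$-subspace, $\phi\in F$ and $0\le n<p$.
Then $(k\phi+V)^n$ is spanned by the $n$-th powers of the elements of $\phi+V$.
\end{lemma}

\begin{proof}
Choose a basis $e_1,\dots,e_d$ of $V$. The coefficients of the polynomial
$(\phi+T_1e_1+\dots+T_de_d)^n$ are the monomials of degree $n$ in
$\phi,e_1,\dots,e_d$, multiplied by multinomial coefficients that are nonzero because
$n<p$. Since $k$ is infinite, a linear form that vanishes on all values of this
polynomial on $k^d$ vanishes on all its coefficients.
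\end{proof}

\section{A description of the regular differentials}\label{sec-basis}

Put
\[
  E=\Span_k\{1,x,x^p,\dots,x^{p^{h-1}}\},\qquad L=ky+E,\qquad
  P_m=\{\phi\in k[x]:\deg\phi<p^m\}.
\]

\begin{lemma}\label{lem-spaces}
For $0\le r\le h-1$ and $m=h-1-r$,
\[
  \cU_h^{(r)}=P_mL^{p-2}\,dx,\qquad \dim\cU_h^{(r)}=p^m\binom{p+r}{r+2}.
\]
Moreover $\cU_h^{(0)}=H^0(C_R,\Omg)$.
\end{lemma}

\begin{proof}
By definition $\cU_h^{(r)}=P_mL_m^{p-2}\,dx$, where
$L_m=\Span_k\{1,x^{p^m},\dots,x^{p^{h-1}},y\}\subseteq L$. For $j<m$, the elements of
$x^{p^j}P_m$ have degree less than $2p^m$, so they lie in
$P_m+x^{p^m}P_m\subseteq P_mL_m$. Hence $P_mL=P_mL_m$, and applying this $p-2$ times
gives the first equality.

The monomials \eqref{eq-U} are distinct, by uniqueness of base-$p$ expansions, and
hence independent, since $s<p$. Counting the tuples $(i,t_0,\dots,t_r,s)$ gives the
dimension.

For $r=0$ this dimension is $g$, and the functions in $P_{h-1}L_{h-1}^{p-2}$ have pole
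order at most $p(p^{h-1}-1)+(p-2)(p^h+1)=2g-2$ at $Q$. By Section~\ref{ss-curve},
$\cU_h^{(0)}$ is contained in $H^0(C_R,\Omg)$, so the two spaces are equal.
\end{proof}

Let $E'$ be the span of $1$ and the $x^{p^j}$ with $0\le j\le h-2$; thus $E'=k$ if
$h=1$. Because $a_h\ne0$,
\begin{equation}\label{eq-split}
  E=E'\oplus kS .
\end{equation}

\begin{lemma}\label{lem-quadratic}
The elements of $y+E$ are exactly the functions
\begin{equation}\label{eq-quadratic}
  \ell=u^p-v^px-\alpha^px^2,\qquad u=y+e,\quad v=S+\lambda
  \qquad(e\in E',\ \lambda\in k).
\end{equation}
\end{lemma}

\begin{proof}
The equation of the curve says that $y=y^p-S^px-\alpha^px^2$, and the elements of $E$
are exactly the functions $e^p-\lambda^px$. Add the two expressions.
\end{proof}

\section{The first \texorpdfstring{$h-1$}{h-1} iterates: proof of Theorem~\ref{thm-A}}\label{sec-higher}

\begin{proposition}\label{prop-key}
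For $0\le n\le p-2$ one has $\Cart(P_1L^n\,dx)=L^n\,dx$.
\end{proposition}

\begin{proof}
Write $\Cart(P_1L^n\,dx)=I_n\,dx$. For $\ell$ as in \eqref{eq-quadratic}, expand
\[
  (u-vT-\alpha T^2)^n=\sum_{j\ge0}c_jT^j\in F[T],\qquad\text{so that}\qquad
  \ell^n=\sum_{j\ge0}c_j^px^j .
\]
Since $c_j=0$ for $j\ge2p$, formula \eqref{eq-cartier} gives
\[
  \Cart(x^{p-1-t}\ell^n\,dx)=(c_t+xc_{p+t})\,dx\qquad(0\le t\le p-1).
\]
By Lemmas~\ref{lem-polar} and~\ref{lem-quadratic}, the functions $c_t+xc_{p+t}$ span
$I_n$ as $\ell$ and $t$ vary.

Now $u,v,x\in L$, while $\alpha$ is a constant. A term of the expansion that uses the
factor $-\alpha T^2$ exactly $i$ times therefore has its coefficient in $L^{n-i}$, and
it has degree at most $n+i$ in $T$. As $p+t\ge n+2$, this shows that
$c_{p+t}\in L^{n-2}$. It also shows that only the terms with $i=0$ contribute to $c_t$
modulo $L^{n-1}$. Hence
\begin{equation}\label{eq-leading}
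  c_t+xc_{p+t}\equiv\binom nt u^{n-t}(-v)^t \pmod{L^{n-1}},
\end{equation}
where the right side means $0$ for $t>n$. In particular $I_n\subseteq L^n$.

For the reverse inclusion we use induction on $n$. We have $L^{n-1}\subseteq I_n$:
this is trivial for $n=0$, and otherwise $L^{n-1}=I_{n-1}\subseteq I_n$. Take
$\lambda=0$ and $\mu\in k$, multiply \eqref{eq-leading} by $\mu^t$, and sum over $t$.
By the binomial theorem,
\[
  (y+e-\mu S)^n\in I_n\qquad\text{for all }e\in E',\ \mu\in k .
\]
By \eqref{eq-split} these are the $n$-th powers of all elements of $y+E$, and they
span $L^n$ by Lemma~\ref{lem-polar}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-A}]
For $m\ge1$ we have $P_m=\sum_{0\le i<p^{m-1}}x^{pi}P_1$. Taking the $p$-th powers
$x^{pi}$ out of $\Cart$ and applying Proposition~\ref{prop-key}, we get
\[
  \Cart(P_mL^{p-2}\,dx)=P_{m-1}\,\Cart(P_1L^{p-2}\,dx)=P_{m-1}L^{p-2}\,dx .
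\]
Since $H^0(C_R,\Omg)=P_{h-1}L^{p-2}\,dx$ by Lemma~\ref{lem-spaces}, it follows that
\begin{equation}\label{eq-images}
  \Img(\Cart^r)=P_{h-1-r}L^{p-2}\,dx\qquad(0\le r\le h-1).
\end{equation}
The same lemma identifies this space with $\cU_h^{(r)}$ and gives its dimension. The
last assertion is the case $r=1$, together with $a(\Jac(C_R))=g-\rank(\Cart)$.
\end{proof}

\section{The last iterate: proof of Theorem~\ref{thm-B}}\label{sec-last}

\begin{proposition}\label{prop-last}
If $a_0=0$, then $\Cart(L^{p-2}\,dx)=0$. If $a_0\ne0$, then
\[
  \Cart(L^{p-2}\,dx)=(kz+E)^{M-1}\,dx,\qquad z=y+\frac{S^2}{4\alpha}.
\]
\end{proposition}

\begin{proof}
By Lemmas~\ref{lem-polar} and~\ref{lem-quadratic}, $\Cart(L^{p-2}\,dx)$ is spanned by
the differentials $\Cart(\ell^{p-2}\,dx)$ with $\ell$ as in \eqref{eq-quadratic}. If
$\alpha=0$, then $\ell^{p-2}$ has degree at most $p-2$ in $x$ over $K$, so they all
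vanish by \eqref{eq-cartier}.

If $\alpha\ne0$, complete the square:
\[
  \ell=w^p-\alpha^p\xi^2,\qquad
  \xi=x+\Big(\frac{v}{2\alpha}\Big)^p,\qquad w=u+\frac{v^2}{4\alpha}.
\]
Since $d\xi=dx$, we may compute $\Cart$ in the variable $\xi$. The exponents of $\xi$
in $(w^p-\alpha^p\xi^2)^{p-2}$ are at most $2p-4$, so the only one congruent to $-1$
modulo $p$ is $2M=p-1$. As $p-2-M=M-1$, we obtain
\begin{equation}\label{eq-square}
  \Cart(\ell^{p-2}\,dx)=\binom{p-2}{M}(-\alpha)^M\,w^{M-1}\,dx ,
\end{equation}
and the constant factor is nonzero. Finally,
\[
  w=z+\frac{\lambda}{2\alpha}\,S+\Big(e+\frac{\lambda^2}{4\alpha}\Big)
\]
runs through all of $z+E$ as $e\in E'$ and $\lambda\in k$ vary, by \eqref{eq-split}
and because $1\in E'$. Lemma~\ref{lem-polar} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-B}]
By \eqref{eq-images}, $\Img(\Cart^{h-1})=L^{p-2}\,dx\ne0$, so
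Proposition~\ref{prop-last} computes $\Img(\Cart^h)$. This settles the case $a_0=0$.

Let $a_0\ne0$. Then $\Img(\Cart^h)=(kz+E)^{M-1}\,dx$ is the span of the
$\binom{M+h}{h+1}$ differentials \eqref{eq-last-basis}. These are independent, because
they are given by distinct monomials in $x$ and $z$ with $s<p$, and $k(x,z)=F$ has
degree $p$ over $k(x)$. This gives the basis and the rank; in particular
$\Cart^h\ne0$.

Next, $S\in E\subseteq K+Kx$ and $y\in K+Kx+Kx^2$, so $kz+E\subseteq K+Kx+Kx^2$.
Every element of $(kz+E)^{M-1}$ thus has degree at most $2M-2=p-3$ in $x$ over $K$,
and $\Cart^{h+1}=0$ by \eqref{eq-cartier}. For $h=1$, the $a$-numbers follow from
$g=p(p-1)/2$ and $\binom{M+1}{2}=(p^2-1)/8$.
\end{proof}

\begin{example}
Let $p=5$ and $a_0\ne0$. The coefficient of $T^4$ in $(y-ST-\alpha T^2)^3$ is
$3\alpha^2y-3\alpha S^2=3\alpha^2z$. So $\Cart(y^3\,dx)=3\alpha^2z\,dx$, in agreement
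with \eqref{eq-square}. The image of $\Cart^h$ is $(kz+E)\,dx$, of dimension $h+2$.
Unlike the earlier images, it depends on the coefficients of $R$.
\end{example}

\begin{remark}\label{rem-h0}
The same degree count covers $h=0$. By Section~\ref{ss-curve}, the regular
differentials are then spanned by $y^s\,dx=(y^p-a_0x^2)^s\,dx$ with $0\le s\le M-1$,
and so $\Cart=0$.
\end{remark}

\section{Maximal and minimal curves: proof of Theorem~\ref{thm-C}}\label{sec-finite}

This deduction is the same as in \cite{ATV}. It rests on a general theorem of Garcia
and Tafazolian.

\begin{theorem}[{\cite[Theorem~3.3]{GT}}]\label{thm-GT}
For every maximal or minimal curve $X$ over $\F_{p^{2n}}$, the operator $\Cart^n$
annihilates $H^0(X\otimes\Fbar,\Omg)$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm-C}]
The Cartier operator commutes with isomorphisms of curves, so Theorem~\ref{thm-GT}
gives $\Cart^n=0$ on $H^0(C_R,\Omg)$. Hence $n$ is at least the nilpotency index found
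in Theorem~\ref{thm-B}.
\end{proof}

\end{document}
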